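\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\hat{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\hh}{\hat{\mathfrak h}}
\newcommand{\n}{\mathfrak n}
\newcommand{\nb}{\overline{\mathfrak n}}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\EE}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ini}{in}

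\begin{document}
\title[Principal subspaces of all standard modules]{Theta function formulas for the principal subspaces of all standard modules for simply laced and twisted affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a closed formula of Weyl--Kac type for the graded dimension of the principal subspace generated by the top of an arbitrary standard module. The formula is uniform in the level, in the highest weight, and in the types $A_n^{(1)}$, $D_n^{(1)}$, $E_n^{(1)}$, $A_{2n-1}^{(2)}$, $D_n^{(2)}$, $E_6^{(2)}$, $D_4^{(3)}$. It expresses the graded dimension as a finite sum of modular functions times powers of $q$. We obtain it by showing that a module of level $k+k'+1$ degenerates to a sum of products of two opposite principal subspaces, of levels $k$ and $k'$. For vacuum modules we get Andrews--Gordon identities in all these types. These prove the modularity of the twisted sums of Penn and Sadowski and of their higher level analogues, and a conjecture of Milas.
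\end{abstract}
\maketitle

\section{Introduction}

Feigin and Stoyanovsky \cite{FS} attached to a standard module for an affine Lie algebra its principal subspace, which is generated by the currents of a maximal nilpotent subalgebra. For $A_1^{(1)}$ they computed the graded dimension in two ways. One answer is a multiple sum, the other is a theta quotient, and their equality is the Andrews--Gordon identity. Much of the later work on the subject aims to extend these two computations to other algebras and modules.

The first computation has been extended a long way. Presentations, exact sequences and recursions were developed in \cite{CLM}, \cite{CalLM1}, and for twisted algebras in \cite{CalLM2}, \cite{PS1}, \cite{PS2}. Quasi-particle bases were constructed in \cite{G1}, \cite{BK}, \cite{BS}. For the algebras listed in the abstract, these works give the graded dimension of the level $k$ vacuum principal subspace:
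\begin{equation}\label{nahm}
\chi_{k\Lambda_0}(q)=\sum_{N_1\ge\dots\ge N_k\ge0}\frac{q^{\frac12\sum_a(N_a,N_a)}}{(q)_{N_1-N_2}\cdots(q)_{N_{k-1}-N_k}(q)_{N_k}}.
\end{equation}
The $N_a$ run over the finite root lattice, with its usual partial order, and $(q)_\beta=\prod_i(q_i;q_i)_{b_i}$ for $\beta=\sum b_i\alpha_i$, where $q_i=q^{(\alpha_i,\alpha_i)/2}$. The twisted level one cases are the results of Penn and Sadowski \cite{PS1}, \cite{PS2}, who point out that the unequal bases $q_i$ take them outside the class of Nahm sums. General highest weights are harder. For $A_n^{(1)}$, Ardonne, Kedem and Stone \cite{AKS} gave a formula involving the inverse of a matrix of Kostka polynomials. The case $A_2^{(1)}$ is also studied in \cite{FFJMM}.

Much less is known about the second computation. In type $A_n^{(1)}$ the series \eqref{nahm} was evaluated by Stoyanovsky and by Creutzig and Garner (see \cite[Theorem 4.1]{M2}), and modular properties were studied in \cite{BCFK}. Milas \cite{M1}, \cite{M2} recently treated all simply laced types at level one. He conjectured that in these types $\chi_{k\Lambda_0}(q^2)$ is the trace of the Chevalley involution on the parafermion algebra of level $2k+1$, and he proved this in type $A$ and for $k=1$. The level one sum for $D_4^{(3)}$ is dual to a Kanade--Russell sum and was evaluated by Xia \cite{X}.

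In this paper we carry out the second computation for \emph{every} standard module $L(\Lambda)$, $\Lambda=k\Lambda_0+\lambda$, in all the types listed in the abstract. As in \cite{AKS}, the principal subspace $W(\Lambda)$ is generated by the top component $V_\lambda$ of $L(\Lambda)$. Our main result (Theorem \ref{main}) is that its graded dimension is
\begin{equation}\label{mainformula}
\chi_\Lambda(q)=\frac1{\Pi(q)}\sum_{\mu}\dim V_\lambda[\mu]\sum_{\gamma\in Q^\tau}(-1)^{\kappa\hgt\gamma}\,S(\kappa\gamma+\mu+\tau\mu)\,q^{\frac\kappa4(\gamma,\gamma)+\frac12(\rho+2\mu,\gamma)} .
\end{equation}
Here $\kappa=2k+1+h$, with $h$ the dual Coxeter number of the affine algebra. The involution $\tau$ is $-w_0$, and $Q^\tau$ is its fixed sublattice in the root lattice. The product $\Pi(q)$ is given in \eqref{products}. The integer $S(\xi)$ is the value at $-1$ of a quotient of Weyl alternants, see \eqref{Sdef}. When $\tau=1$, which includes all the twisted types, it is
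\begin{equation}\label{Sprod}
S(\xi)=\lim_{x\to-1}\prod_{\alpha>0}\frac{1-x^{\langle\xi+\rho,\alpha^\vee\rangle}}{1-x^{\langle\rho,\alpha^\vee\rangle}} .
\end{equation}
For each $\mu$, the inner sum in \eqref{mainformula} divided by $\Pi(q)$ is a modular function up to a power of $q$. For $\lambda=0$ there is a single $\mu$, and \eqref{nahm} and \eqref{mainformula} together form an Andrews--Gordon identity.

The proof does not use \eqref{nahm}, and it needs no bases. It rests on a factorization theorem for two arbitrary standard modules (Theorem \ref{factor}). Three earlier ideas enter. Georgiev \cite{G2} described vacuum modules by quasi-particles for both positive and negative roots. Milas \cite{M2} saw, at level three, that the Chevalley involution exchanges two families of generators and so turns $q$ into $q^2$. Our degeneration is a semi-infinite analogue of the degeneration of the diagonal of a flag variety to a union of products of opposite Schubert varieties \cite{BL}.

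The result has two limits. We do not treat $A_{2n}^{(2)}$ or the untwisted algebras that are not simply laced. Also, for $\lambda\ne0$ the space $W(\Lambda)$ is larger than the subspace generated by the highest weight vector alone, which is the one used in \cite{CalLM1}. We make no claim about that smaller space.

The paper is organized as follows. Section 2 fixes the setting and collects facts about the Chevalley involution. In Section 3 we define the principal subspaces and prove a presentation of them. In Section 4 we compare a module of level $k+k'+1$ with a product of principal subspaces by means of two mappings, which give opposite inequalities. In Section 5 we deduce the factorization theorem, formula \eqref{mainformula}, and modularity.

\section{The Setting}

Let $\s$ be a simple Lie algebra of type $A$, $D$ or $E$, and let $\nu$ be a diagram automorphism of order $r\in\{1,2,3\}$. We exclude the case $r=2$ in type $A_{2n}$. Let $\s_{(n)}$ be the eigenspace of $\nu$ for $e^{2\pi in/r}$, and set
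\[
\gh=\bigoplus_{n\in\ZZ}\s_{(n)}\otimes t^n\oplus\CC K\oplus\CC d,\qquad \g=\s_{(0)}=\n_-\oplus\h\oplus\n .
\]
Let $\Delta$ be the root system of $\g$. It has positive roots $\Delta_+$, simple roots $\alpha_1,\dots,\alpha_l$, root and weight lattices $Q$ and $P$, Weyl group $\cW$ with longest element $w_0$, and Weyl vectors $\rho$ and $\rho^\vee$. Put $\hgt\mu=\langle\mu,\rho^\vee\rangle$. We normalize the form so that short roots have square length $2$; for $r=1$ all roots count as short. Put $r_\alpha=(\alpha,\alpha)/2$, and let $\theta$ be the highest short root.

We use the following facts from \cite[Chapters 6--8]{K}. The real roots of $\gh$ are $\alpha+nr_\alpha\delta$ with $\alpha\in\Delta$ and $n\in\ZZ$, and $\alpha_0=\delta-\theta$. The imaginary roots are $n\delta$ with $n\ne0$; let $m_n$ be their multiplicities. The affine Weyl vector is $h\Lambda_0+\rho$. The affine Weyl group is $\hat\cW=\cW\ltimes\{t_\beta\mid\beta\in Q\}$, where $t_\beta\delta=\delta$ and
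\begin{equation}\label{transl}
t_\beta(k\Lambda_0+\mu)=k\Lambda_0+\mu+k\beta-\Big((\mu,\beta)+\frac k2(\beta,\beta)\Big)\delta .
\end{equation}

Choose root vectors $x_\alpha(n)$ for the roots $\alpha+nr_\alpha\delta$ so that, for each $\alpha$, the $x_{\pm\alpha}(n)$ are the usual root vectors of a subalgebra $\widehat{\mathfrak{sl}}_2(\alpha)$. The coroot of $\alpha+nr_\alpha\delta$ is $\alpha^\vee+nK$. So a module of level $k$ has level $k$ for $\widehat{\mathfrak{sl}}_2(\alpha)$, \emph{whatever the length of $\alpha$}. This is the property of our algebras that makes the proof work. We abbreviate $x_{\pm i}(n)=x_{\pm\alpha_i}(n)$ and $x_{\pm i}(z)=\sum_nx_{\pm i}(n)z^{-n-1}$.

Put $\hh_0=\h\oplus\CC K\oplus\CC d$ and $\hh_\pm=\bigoplus_{\pm n>0}\gh_{n\delta}$. With $q=e^{-\delta}$, set
\begin{equation}\label{products}
\varphi(q)=\prod_{n\ge1}(1-q^n)^{m_n},\qquad \Pi(q)=\prod_{\alpha\in\Delta_+}(q^{r_\alpha};q^{r_\alpha})_\infty .
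\end{equation}

For $\beta\in Q$, fix a product $T_\beta$ of the operators $\exp(f_j)\exp(-e_j)\exp(f_j)$, $0\le j\le l$, that represents $t_\beta$. Here $e_j,f_j$ are the Chevalley generators of $\gh$. The operator $T_\beta$ acts on every integrable module, and it acts diagonally on tensor products. Conjugation by it sends $\gh_\gamma$ to $\gh_{t_\beta\gamma}$. On each weight space, $T_\beta T_{\beta'}=\pm T_{\beta+\beta'}$ \cite[\S3.8]{K}.

The standard modules of level $k\ge1$ are the $L(\Lambda)$ with $\Lambda=k\Lambda_0+\lambda$, where $\lambda\in P$ is dominant and $\langle\lambda,\theta^\vee\rangle\le k$. A vector of weight $k\Lambda_0+\mu-n\delta$ has \emph{degree} $n$ and \emph{finite weight} $\mu$. The degree zero subspace, called the top, is the simple $\g$-module $V_\lambda$.

We need a consequence of the Lepowsky--Primc relation \cite{LP}; see also \cite{BKP}. On a standard $\widehat{\mathfrak{sl}}_2$-module of level $\ell$, and for $0\le p\le\ell$, that relation expresses $x_{\pm\alpha}(z)^p$ as a constant multiple of
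\[
E^-(z)\,x_{\mp\alpha}(z)^{\ell-p}\,E^+(z)\,T_{\pm\alpha}\,z^{\pm\alpha^\vee+c}.
\]
Here $c$ is a constant, and $E^-(z)$, $E^+(z)$ are exponentials in the negative and positive Heisenberg modes. Applying it to a vector in the top gives the following.

\begin{lem}\label{LPlemma}
Let $v$ be a weight vector in the top of a finite direct sum of standard $\gh$-modules of level $\ell$, and let $0\le p\le\ell$. Every coefficient of $x_{\pm i}(z)^pv$ is a linear combination of vectors
\[
y\,x_{\mp i}(n_1)\cdots x_{\mp i}(n_{\ell-p})\,T_{\pm\alpha_i}v,\qquad y\in U(\hh_-).
\]
\end{lem}

The Chevalley involution of $\s$ commutes with $\nu$. It therefore defines an involution $\sigma$ of $\gh$ that fixes $t$, $K$ and $d$. This involution exchanges $\gh_{\alpha+n\delta}$ and $\gh_{-\alpha+n\delta}$, and it is $-1$ on $\h$ and on $\hh_\pm$. We normalize the root vectors so that $\sigma x_i(0)=-x_{-i}(0)$.

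Let $\tau=-w_0$. We regard it also as a diagram automorphism of $\gh$ that fixes the node $0$. A superscript $\tau$ denotes fixed points. The next lemma is standard; compare \cite[Lemma 3.3]{M2}.

\begin{lem}\label{conj}
There is an element $g$ of the simply connected group of $\g$ such that $\sigma'=g\sigma g^{-1}$ satisfies $\sigma'e_j=\epsilon_je_{\tau j}$ and $\sigma'f_j=\epsilon_jf_{\tau j}$. Here $\epsilon_j=-1$ for $j\ge1$, and $\epsilon_0=\pm1$.
\end{lem}

\begin{proof}
Write $2\rho^\vee=\sum c_i\alpha_i^\vee$, and put $e=\sum\sqrt{c_i}\,x_i(0)$ and $f=\sum\sqrt{c_i}\,x_{-i}(0)$. Then $\sigma$ preserves the $\mathfrak{sl}_2$ spanned by $e,\rho^\vee,f$, and its fixed line there is $\CC(e-f)$. Choose $g$ in the corresponding subgroup that carries this line to $\CC\rho^\vee$. Then $\sigma'$ fixes $\rho^\vee$ and negates $e$ and $f$.

So $\sigma'$ preserves $\h$ and permutes the simple root spaces of $\g$. The permutation is the outer class of $\sigma$, which is $\tau$. Since $c_i=c_{\tau i}$, we get the claim for $j\ge1$. Finally, $\sigma'$ is an involution that preserves the lines $\gh_{\pm(\delta-\theta)}$ and fixes $[e_0,f_0]$. This gives the claim for $j=0$.
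\end{proof}

Let $\epsilon$ be the character of the affine root lattice with $\epsilon(\alpha_j)=\epsilon_j$. Thus $\epsilon(\beta)=(-1)^{\hgt\beta}$ for $\beta\in Q$. Put $\varepsilon=\epsilon(\delta)$.

If an operator $s$ on a weight module $M$ sends $M_\eta$ to $M_{\tau\eta}$, write
\[
\ch_sM=\sum_{\eta=\tau\eta}\tr(s|M_\eta)\,e^\eta .
\]
We view this as a $q$-series whose coefficients are functions on $\h^\tau$. For $w\in\hat\cW^\tau=\cW^\tau\ltimes t_{Q^\tau}$, let $\sgn(w)$ be the determinant of $w$ on the $\tau$-fixed weights. Let $w\cdot$ denote the action shifted by the Weyl vector.

Let $\Xi$ be a $\tau$-fixed dominant integral weight, and let $\sigma'$ act on $L(\Xi)$ fixing the highest weight vector. We use the twining character formula \cite{FSS}, which is the Weyl--Kac formula when $\tau=1$. Inserting the signs $\epsilon_j$ into it gives
\begin{equation}\label{twining}
\hat R\,\ch_{\sigma'}L(\Xi)=\sum_{w\in\hat\cW^\tau}\sgn(w)\,\epsilon(\Xi-w\cdot\Xi)\,e^{w\cdot\Xi}.
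\end{equation}
Here $e^\Xi/\hat R$ is the corresponding character of the Verma module.

The same formula holds for $\g$. For $\xi\in P^\tau$ define
\[
A_\xi=\sum_{w\in\cW^\tau}\sgn(w)\,\epsilon(\xi-w\cdot\xi)\,e^{w\cdot\xi}.
\]
Then $\ch_{\sigma'}V_\xi=A_\xi/A_0$ for dominant $\xi$. At $H\in\h^\tau$ we have $A_0=\det(1-\sigma'e^H|\n_-)$ and $\hat R=A_0R'$, where
\[
R'=\prod_{n\ge1}\det\big(1-q^n\sigma'e^H\,\big|\,\s_{(-n)}\otimes t^{-n}\big).
\]
The description of $\sigma$ above shows that
\begin{equation}\label{Rprime}
R'|_{H=0}=\Pi(q^2)\prod_{n\ge1}(1+q^n)^{m_n}.
\end{equation}

For arbitrary $\xi\in P^\tau$, the sum $A_\xi$ is either zero or $\pm A_{\xi'}$ with $\xi'$ dominant. So $A_\xi/A_0$ is a Laurent polynomial. We define $S(\xi)$ to be its value at $H=0$. Approaching $0$ along $\rho^\vee$ gives
\begin{equation}\label{Sdef}
S(\xi)=\lim_{x\to-1}\frac{\sum_{w\in\cW^\tau}\sgn(w)\,x^{\hgt(\xi-w\cdot\xi)}}{\sum_{w\in\cW^\tau}\sgn(w)\,x^{-\hgt(w\cdot0)}} .
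\end{equation}
For $\tau=1$, the Weyl denominator formula turns this into \eqref{Sprod}.

\begin{lem}\label{harmonic}
On each coset of $2Q^\tau$ in $P^\tau$, the function $S(\xi)$ is a homogeneous harmonic polynomial in $\xi+\rho$ of degree $D=\frac12(|\Delta_+|-\dim\h^\tau)$.
\end{lem}

\begin{proof}
The fixed subalgebra of $\sigma'$ in $\g$ has dimension $|\Delta_+|$, as does that of $\sigma$. Hence the fixed space of $\sigma'$ in $\n_-$ has dimension $D$. So $A_0$ vanishes to order exactly $D$ at $H=0$, and also along the line $\CC\rho^\vee$.

On a fixed coset, the signs $c_w=\sgn(w)\epsilon(\xi-w\cdot\xi)$ do not depend on $\xi$. Put $p_j(y)=\sum_wc_w\langle wy,\rho^\vee\rangle^j$. Since $A_\xi$ is divisible by $A_0$, we have $p_j(\xi+\rho)=0$ for $j<D$. Moreover $S(\xi)$ is a fixed multiple of $p_D(\xi+\rho)$. The coset is Zariski dense, so $p_j=0$ identically for $j<D$. The Laplacian of $p_D$ is a multiple of $p_{D-2}$, so it vanishes.
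\end{proof}

\section{Principal subspaces}

Consider the subalgebras
\[
\nb^\pm=\bigoplus_{\alpha\in\Delta_+,\ n\in\ZZ}\CC x_{\pm\alpha}(n),\qquad \nb=\nb^+ .
\]
Subscripts such as $\nb_{>0}$ and $\nb_{\ge0}$ restrict the range of $n$.

\begin{defn}
The principal subspaces of $L(\Lambda)$ are $W^\pm(\Lambda)=U(\nb^\pm)V_\lambda$. We write $W(\Lambda)=W^+(\Lambda)$, and $\chi_\Lambda(q)$ denotes its graded dimension with respect to degree.
\end{defn}

The space $W(\Lambda)$ is generated by a lowest weight vector $u$ of $V_\lambda$. The space $W^-(\Lambda)$ is generated by a highest weight vector, and it is the subspace studied in \cite{AKS}. The two are conjugate under $w_0$. For $\Lambda=\Lambda_0$ and $r=2$, the space $W(\Lambda)$ is the subspace $W_L^T$ of \cite{PS1}.

For $\alpha\in\Delta_+$ put $a_\alpha=-\langle w_0\lambda,\alpha^\vee\rangle$, so that $0\le a_\alpha\le k$. Put $a_i=a_{\alpha_i}$.

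\begin{prop}\label{presentation}
The annihilator of $u$ in $U(\nb)$ is the left ideal $I$ generated by $\nb_{>0}$ and the elements
\[
x_i(0)^{a_i+1},\qquad \sum_{\substack{n_0+\dots+n_k=-m\\ n_0,\dots,n_k\le0}}x_i(n_0)\cdots x_i(n_k)\qquad(1\le i\le l,\ m\ge0).
\]
\end{prop}

The proof uses three known results.
\begin{enumerate}
\item[(P1)] The proposition holds for $\widehat{\mathfrak{sl}}_2$. This is the main theorem of \cite{CalLM1}, with the modes shifted by one.
\item[(P2)] Let $v$ be an extremal vector of weight $\Xi$ in a standard module. Its annihilator in the enveloping algebra of the positive nilpotent subalgebra of $\gh$ is generated by the positive imaginary root spaces and the powers $x_\gamma^{\max(0,-\langle\Xi,\gamma^\vee\rangle)+1}$, where $\gamma$ is a positive real root. See \cite[Lemme 26]{Ma} and \cite[Theorem 1]{FL}.
\item[(P3)] Let $s\ge1$ and $0\le a\le k$. Let $v$ be a vector of weight $ks+a$ in an $\mathfrak{sl}_2[t]$-module. Suppose $v$ is killed by $e\otimes\CC[t]$, by the Cartan currents of positive degree, by $f^{ks+a+1}$, by $(f\otimes t^s)^{a+1}$, and by $f\otimes t^j$ for $j>s$. Then $(f\otimes t^j)^{k(s-j)+a+1}v=0$ for $0\le j\le s$. This is \cite[Theorem 2]{CV} for $\mathfrak{sl}_2$.
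\end{enumerate}

\begin{proof}[Proof of Proposition \ref{presentation}]
By (P1), applied to $\widehat{\mathfrak{sl}}_2(\alpha_i)$, the ideal $I$ kills $u$, and it contains every polynomial in the $x_i(n)$ that kills $u$. The annihilator of $u$ in $U(\n)$ is generated by the $x_i(0)^{a_i+1}$. So $I$ also contains every element of $U(\nb_{\ge0})$ that kills $u$. We show that these two kinds of elements generate the annihilator.

Let $\xi\in Q$ be strictly dominant, and put $s_\alpha=\langle\xi,\alpha^\vee\rangle\ge1$. Conjugate the nonnegative part of $\gh$ by $T_\xi$. The result is the subalgebra
\[
\fa=\fa^+\oplus\hh_0\oplus\hh_+\oplus\fa^-,\qquad \fa^\pm=\operatorname{span}\{x_{\pm\alpha}(n)\mid\alpha\in\Delta_+,\ n\ge\mp s_\alpha\}.
\]
Any given element of $U(\nb)$ lies in $U(\fa^+)$ for a suitable $\xi$. The subalgebra $\hh_0\oplus\hh_+\oplus\fa^-$ preserves the line $\CC u$. Let $N$ be the $\fa$-module induced from this line, with generator $\mathbf1$. Then $N$ is free over $U(\fa^+)$.

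\emph{Step 1.} We claim that the kernel of $N\to U(\fa)u$ is generated, as an $\fa$-module, by the vectors
\begin{gather}
x_\alpha(n)\mathbf1\quad(n>0),\qquad x_\alpha(0)^{a_\alpha+1}\mathbf1\qquad(\alpha\in\Delta_+),\label{near}\\
x_i(-s_{\alpha_i})^{ks_{\alpha_i}+a_i+1}\mathbf1\qquad(1\le i\le l).\label{far}
\end{gather}
These vectors lie in the kernel. Let $\tilde u$ be the image of $\mathbf1$ in the quotient by them. By \eqref{far}, $\tilde u$ is the lowest weight vector of a finite-dimensional simple module for $T_\xi\g T_\xi^{-1}$. Hence $x_\alpha(-s_\alpha)^{ks_\alpha+a_\alpha+1}\tilde u=0$ for all $\alpha\in\Delta_+$.

Now apply (P3) in $\widehat{\mathfrak{sl}}_2(\alpha)$, with $f\otimes t^j=x_\alpha(j-s_\alpha)$. This gives
\[
x_\alpha(n)^{\max(0,\,a_\alpha-kn)+1}\,\tilde u=0\qquad\text{for all }n\ge-s_\alpha .
\]
Also $\fa^-$ and $\hh_+$ kill $\tilde u$. So $\tilde u$ satisfies the relations (P2) for $u$, relative to the $T_\xi$-conjugate of the positive nilpotent subalgebra. That subalgebra contains $\fa^+$, so it generates the quotient from $\tilde u$. The claim follows.

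\emph{Step 2.} The vectors \eqref{near} lie in $U(\nb_{\ge0})\mathbf1$. This subspace is stable under the subalgebra $\fa_{\ge0}=\nb_{\ge0}\oplus\hh_0\oplus\hh_+\oplus\fa^-$, and $U(\fa)=U(\fa^+)U(\fa_{\ge0})$. So the $\fa$-submodule generated by \eqref{near} is generated over $U(\fa^+)$ by vectors $y\mathbf1$ with $y\in U(\nb_{\ge0})$ and $yu=0$.

\emph{Step 3.} Fix $i$. Let $\fa_i\subset\fa$ be the sum of the weight spaces with finite weight in $\ZZ\alpha_i$. Write $\fa=\mathfrak u^+\oplus\fa_i\oplus\mathfrak u^-$, where $\mathfrak u^\pm\subset\fa^\pm$ are spanned by the remaining root vectors. The subalgebra $\mathfrak u^-$ kills $\mathbf1$ and is normalized by $\fa_i$. So it kills
\[
U(\fa_i)\mathbf1=\CC[x_i(n)\mid n\ge-s_{\alpha_i}]\,\mathbf1 .
\]
Therefore the $\fa$-submodule generated by the $i$th vector in \eqref{far} is generated over $U(\fa^+)$ by vectors $y\mathbf1$, where $y$ is a polynomial in the $x_i(n)$ and $yu=0$.

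By Steps 1--3, every element of $U(\fa^+)$ that kills $u$ lies in $I$.
\end{proof}

Applying $\sigma$ gives the corresponding presentation of $W^-(\Lambda)$ in terms of the highest weight vector.

\section{Important Mappings}

Fix dominant integral weights $\Lambda=k\Lambda_0+\lambda$ and $\Lambda'=k'\Lambda_0+\lambda'$ with $k,k'\ge1$. Put $\ell=k+k'+1$, and write $W^+=W^+(\Lambda)$ and $W^-=W^-(\Lambda')$. Let $v_0$ and $v'$ be highest weight vectors of $L(\Lambda_0)$ and $L(\Lambda')$. Define
\[
\mathbb T=L(\Lambda)\otimes L(\Lambda_0)\otimes L(\Lambda'),\qquad v=u\otimes v_0\otimes v',\qquad \LL=U(\gh)v\subset\mathbb T .
\]
The vector $v$ generates the $\g$-module $V_\lambda\otimes v_0\otimes V_{\lambda'}$. By complete reducibility,
\begin{equation}\label{Ldecomp}
\LL\cong\bigoplus_\mu L(\ell\Lambda_0+\mu)\otimes\operatorname{Hom}_\g(V_\mu,V_\lambda\otimes V_{\lambda'}).
\end{equation}
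We compare the character of $\LL$ with
\[
\mathcal E=\frac1{\varphi(q)}\sum_{\beta\in Q}t_\beta\big(e^{\Lambda_0}\ch W^+\ch W^-\big).
\]
The coefficients of $\mathcal E$ are nonnegative integers or, a priori, infinite. All inequalities below are coefficientwise.

The first mapping is a surjection onto an associated graded space of $\LL$.

\begin{lem}\label{upper}
We have $\ch\LL\le\mathcal E$.
\end{lem}

\begin{proof}
For $\alpha\in\Delta_+$, assign the order $(2k'+1)\hgt\alpha$ to $x_\alpha(n)$ and the order $(2k+1)\hgt\alpha$ to $x_{-\alpha}(n)$. Assign order zero to $\hh_-\oplus\hh_0\oplus\hh_+$. This defines an increasing filtration of the Lie algebra $\gh$. In the associated graded Lie algebra, $\nb^+$ and $\nb^-$ keep their brackets and commute with each other.

Let $U_p$ be the induced filtration of $U(\gh)$. It is stable under conjugation by each $T_\beta$. Put
\[
F_p=\sum_{\beta\in Q}U_pT_\beta v=\sum_{\beta\in Q}T_\beta U_pv\subset\LL .
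\]
The $F_p$ are sums of weight spaces and exhaust $\LL$, and $F_{-1}=0$. They are stable under the $T_\beta$, and $U_pF_{p'}\subset F_{p+p'}$. So $\gr\LL$ has the same character as $\LL$, and it carries commuting actions of $\nb^+$ and $\nb^-$. Let $\bar v\in F_0$ be the class of $v$. Since $\hh_+v=0$, the Poincar\'e--Birkhoff--Witt theorem gives
\begin{equation}\label{span}
\gr\LL=\sum_{\beta\in Q}T_\beta\,U(\hh_-)\,U(\nb^+)\,U(\nb^-)\,\bar v .
\end{equation}

We check that $\bar v$ satisfies the relations of Proposition \ref{presentation}. The subalgebra $\nb_{>0}$ kills $v$. The element $x_i(0)$ kills $v_0$ and $v'$, so $x_i(0)^{a_i+1}v=0$. By Lemma \ref{LPlemma} with $p=k+1$, the coefficients of $x_i(z)^{k+1}v$ lie in $F_{k'(2k+1)}$. But $x_i(z)^{k+1}$ has order
\[
(k+1)(2k'+1)=k'(2k+1)+\ell .
\]
Hence $x_i(z)^{k+1}\bar v=0$ in $\gr\LL$, which gives the remaining relations.

The same argument, with the roles of the two signs exchanged, shows that $\bar v$ satisfies the relations of $W^-$. Since the two actions commute, we get a surjection
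\[
W^+\otimes W^-\longrightarrow U(\nb^+)U(\nb^-)\bar v
\]
that shifts weights by $\Lambda_0$. The lemma now follows from \eqref{span}.
\end{proof}

The second mapping is an injection into a space of initial forms of $\LL$. We give $\mathbb T$ an extra grading. If $a$ and $c$ have finite weights $\mu_1$ and $\mu_3$, then $a\otimes b\otimes c$ has \emph{index} $\hgt\mu_1-\hgt\mu_3$. Let $\ini\LL\subset\mathbb T$ be the span of the components of highest index of the weight vectors of $\LL$. The weight spaces of $\mathbb T$ are finite-dimensional, so $\ch\ini\LL=\ch\LL$.

\begin{lem}\label{lower}
The map
\begin{equation}\label{embedding}
\begin{aligned}
\bigoplus_{\beta\in Q}U(\hh_-)\otimes W^+\otimes W^-&\longrightarrow\mathbb T,\\
(y\otimes a\otimes c)_\beta&\longmapsto T_\beta\,y\,(a\otimes v_0\otimes c),
\end{aligned}
\end{equation}
is injective, and its image $\EE$ is contained in $\ini\LL$. In particular, $\mathcal E\le\ch\LL$.
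\end{lem}

\begin{proof}
An element $x\in\gh$ acts on $\mathbb T$ as $x^{(1)}+x^{(2)}+x^{(3)}$, with one term for each tensor factor. For $x=x_\alpha(n)$ with $\alpha\in\Delta_+$, these terms change the index by $\hgt\alpha$, $0$ and $-\hgt\alpha$. So $\ini\LL$ is stable under $x^{(1)}$ for $x\in\nb^+$. Likewise it is stable under $x^{(3)}$ for $x\in\nb^-$. It contains $v$, so it contains $W^+\otimes v_0\otimes W^-$.

The diagonal action of $\hh_-$ preserves the index. By \eqref{transl}, $T_\beta$ changes the index by the constant $(k-k')\hgt\beta$. So these operators preserve $\ini\LL$, and $\EE\subset\ini\LL$.

In the image of the summand $\beta$, the middle tensor factor has finite weight $\beta$. So the images of the summands are independent. As $T_\beta$ is invertible, it remains to prove injectivity for $\beta=0$. Take a nonzero element $\sum_jy_j\otimes a_j\otimes c_j$, written with homogeneous and linearly independent $y_j$. In its image, the component of highest degree in the middle factor is $\sum a_j\otimes y_jv_0\otimes c_j$, summed over the $y_j$ of highest degree. This is nonzero because $U(\hh_-)$ acts freely on $v_0$.
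\end{proof}

\section{The Main Results}

\begin{thm}\label{factor}
For all $\Lambda$ and $\Lambda'$, the map \eqref{embedding} is an isomorphism onto $\ini\LL$, and
\[
\ch\LL=\frac1{\varphi(q)}\sum_{\beta\in Q}t_\beta\big(e^{\Lambda_0}\ch W^+(\Lambda)\ch W^-(\Lambda')\big).
\]
\end{thm}

\begin{proof}
Lemmas \ref{upper} and \ref{lower} give $\mathcal E=\ch\EE\le\ch\ini\LL=\ch\LL\le\mathcal E$.
\end{proof}

From now on, $L(\Lambda')$ is the vector space $L(\Lambda)$ with the action twisted by $\sigma$. Then $k'=k$, $\ell=2k+1$ and $\lambda'=\tau\lambda$. We may take $v'=u$, and $W^+$ and $W^-$ are the same subspace $W(\Lambda)$.

Let $\sigma$ act on $L(\Lambda_0)$ fixing $v_0$. Define an involution of $\mathbb T$ by
\[
s(a\otimes b\otimes c)=c\otimes\sigma b\otimes a .
\]
It satisfies $sxs^{-1}=\sigma(x)$ for $x\in\gh$, and it fixes $v$. So it preserves $\LL$.

\begin{thm}\label{root}
For every $\Lambda$,
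\[
\tr\big(s\,q^{\deg}\,\big|\,\LL\big)=\frac{\chi_\Lambda(q^2)}{\prod_{n\ge1}(1+q^n)^{m_n}} .
\]
\end{thm}

\begin{proof}
Twisting by $\sigma$ negates finite weights, so $s$ preserves the index. It also preserves the degree. Therefore it has the same graded trace on $\LL$ as on $\ini\LL$, and $\ini\LL=\EE$ by Theorem \ref{factor}.

The involution $s$ negates the finite weight of the middle factor. So it exchanges the summands $\beta$ and $-\beta$ of $\EE$, and only $\beta=0$ contributes to the trace. On that summand it acts by
\[
y\otimes a\otimes c\longmapsto\sigma(y)\otimes c\otimes a .
\]
The graded trace of $\sigma$ on $U(\hh_-)$ is $\prod(1+q^n)^{-m_n}$. The graded trace of the flip on $W(\Lambda)\otimes W(\Lambda)$ is $\chi_\Lambda(q^2)$.
\end{proof}

For $\lambda=0$ we have $\LL=L((2k+1)\Lambda_0)$ and $s=\sigma$, and the denominator above is the contribution of the Heisenberg subalgebra. So the case $r=1$, $\lambda=0$ of Theorem \ref{root} proves \cite[Conjecture 1.1]{M2}.

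\begin{thm}\label{main}
Let $\Lambda=k\Lambda_0+\lambda$ be any dominant integral weight of level $k\ge1$, and let $\kappa=2k+1+h$. Then $\chi_\Lambda(q)$ is given by \eqref{mainformula}.
\end{thm}

\begin{proof}
We compute the trace in Theorem \ref{root} from \eqref{Ldecomp}. Let $g$ be as in Lemma \ref{conj}, and put $s'=gsg^{-1}$. This operator implements $\sigma'$ on $\LL$, and it has the same graded trace as $s$. Write $m(\mu)=\dim V_\lambda[\mu]$ and $\bar\mu=\mu+\tau\mu$.

\emph{Step 1: the top.} Let $H\in\h^\tau$. Then $H'=g^{-1}H$ is fixed by $\sigma$, so $e^{H'}$ acts by the same operator on the two outer factors of the top $\LL_0=V_\lambda\otimes v_0\otimes V_\lambda$. Hence
\[
\tr(s'e^H|\LL_0)=\tr(se^{H'}|\LL_0)=\tr(e^{2H'}|V_\lambda)=\sum_\mu m(\mu)\,e^{\bar\mu(H)} .
\]

In \eqref{Ldecomp}, $s'$ permutes the isotypic components according to $\tau$. On a component with $\tau$-fixed highest weight $\ell\Lambda_0+\xi$, it acts as $\sigma'$ tensored with an operator on the multiplicity space. Let $c_\xi$ be the trace of that operator. Taking tops, we get
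\begin{equation}\label{top}
\sum_\xi c_\xi A_\xi=A_0\sum_\mu m(\mu)e^{\bar\mu}=\sum_\mu m(\mu)A_{\bar\mu}.
\end{equation}
The second equality holds for two reasons. First, $m$ is $\cW$-invariant. Second, for $w\in\cW^\tau$ we have $\bar\mu-w\bar\mu=\beta+\tau\beta$ with $\beta=\mu-w\mu\in Q$, and this has even height.

\emph{Step 2: the translations.} For $\eta\in P^\tau$ and $\gamma\in Q^\tau$, put
\[
E(\eta,\gamma)=\frac\kappa2(\gamma,\gamma)+(\eta+\rho,\gamma)\in\ZZ .
\]
Define a linear map $\Theta$ by
\[
\Theta(e^\eta)=\sum_{\gamma\in Q^\tau}\epsilon(\gamma)^\kappa\,(\varepsilon q)^{E(\eta,\gamma)}\,e^{\eta+\kappa\gamma}.
\]
Since $\kappa=\ell+h$, formula \eqref{transl} gives
\[
t_\gamma w\cdot(\ell\Lambda_0+\xi)=\ell\Lambda_0+w\cdot\xi+\kappa\gamma-E(w\cdot\xi,\gamma)\delta\qquad(w\in\cW^\tau).
\]
Also $\sgn(t_\gamma)=1$. So \eqref{twining} reads
\[
A_0R'\,\ch_{\sigma'}L(\ell\Lambda_0+\xi)=e^{\ell\Lambda_0}\,\Theta(A_\xi).
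\]
Multiply by $c_\xi$, sum over $\xi$, and use \eqref{top}. This gives
\begin{equation}\label{middle}
A_0R'\,\ch_{s'}\LL=e^{\ell\Lambda_0}\sum_\mu m(\mu)\,\Theta(A_{\bar\mu}).
\end{equation}

Now let $\xi\in P^\tau$ be arbitrary, and put $\xi'=\xi+\kappa\gamma$. In the term $w$ of $\Theta(A_\xi)$, replace $\gamma$ by $w\gamma$. We have
\[
E(w\cdot\xi,w\gamma)=E(\xi,\gamma),\qquad \epsilon(\xi-w\cdot\xi)\,\epsilon(w\gamma)^\kappa=\epsilon(\gamma)^\kappa\,\epsilon(\xi'-w\cdot\xi').
\]
It follows that
\begin{equation}\label{resum}
\Theta(A_\xi)=\sum_{\gamma\in Q^\tau}\epsilon(\gamma)^\kappa\,(\varepsilon q)^{E(\xi,\gamma)}\,A_{\xi+\kappa\gamma}.
\end{equation}

\emph{Step 3: specialization.} Substitute \eqref{resum} into \eqref{middle}, divide by $A_0e^{\ell\Lambda_0}$, and set $H=0$. Each power of $q$ involves only finitely many terms, so this is legitimate. By \eqref{Rprime} and Theorem \ref{root}, we obtain
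\[
\Pi(q^2)\,\chi_\Lambda(q^2)=\sum_\mu m(\mu)\sum_{\gamma\in Q^\tau}(-1)^{\kappa\hgt\gamma}\,S(\bar\mu+\kappa\gamma)\,(\varepsilon q)^{E(\bar\mu,\gamma)} .
\]
The left side is even in $q$, so we may replace $\varepsilon q$ by $q$. Finally, $(\bar\mu,\gamma)=(2\mu,\gamma)$ for $\gamma\in Q^\tau$. Replacing $q$ by $q^{1/2}$ gives \eqref{mainformula}.
\end{proof}

Put $q=e^{2\pi iz}$ with $\operatorname{Im}z>0$, and let $\eta(z)$ be the Dedekind function. For $\xi\in P^\tau$ define
\[
F_\xi(z)=\prod_{\alpha\in\Delta_+}\eta(r_\alpha z)^{-1}\sum_{\gamma\in Q^\tau}(-1)^{\kappa\hgt\gamma}\,S(\xi+\kappa\gamma)\,q^{|\xi+\rho+\kappa\gamma|^2/4\kappa}.
\]

\begin{cor}\label{modular}
Each $F_\xi$ is a modular function of weight zero for a congruence subgroup. For every $\Lambda$,
\[
\chi_\Lambda(q)=\sum_\mu\dim V_\lambda[\mu]\;q^{c(\mu)}\,F_{\mu+\tau\mu}(z),
\]
where
\[
c(\mu)=\frac1{24}\sum_{\alpha\in\Delta_+}r_\alpha-\frac{|\mu+\tau\mu+\rho|^2}{4\kappa}.
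\]
\end{cor}

\begin{proof}
The formula is \eqref{mainformula} with the square completed. Split the sum defining $F_\xi$ into cosets of $2Q^\tau$. By Lemma \ref{harmonic}, each part is a theta series with a harmonic coefficient of degree $D$. So it is a modular form for a congruence subgroup, of weight $D+\frac12\dim\h^\tau=\frac12|\Delta_+|$ \cite[\S2]{Sh}. The product of eta functions has the same weight and has no zeros in the upper half-plane.
\end{proof}

Combining the case $\lambda=0$ with \eqref{nahm} gives the promised identities.

\begin{cor}\label{AG}
In each of the types $A_n^{(1)}$, $D_n^{(1)}$, $E_n^{(1)}$, $A_{2n-1}^{(2)}$, $D_n^{(2)}$, $E_6^{(2)}$, $D_4^{(3)}$, and for every $k\ge1$,
\begin{multline*}
\sum_{N_1\ge\dots\ge N_k\ge0}\frac{q^{\frac12\sum_a(N_a,N_a)}}{(q)_{N_1-N_2}\cdots(q)_{N_{k-1}-N_k}(q)_{N_k}}\\
=\frac1{\Pi(q)}\sum_{\gamma\in Q^\tau}(-1)^{\kappa\hgt\gamma}\,S(\kappa\gamma)\,q^{\frac\kappa4(\gamma,\gamma)+\frac12(\rho,\gamma)} .
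\end{multline*}
This series is $q^{c(0)}$ times a modular function. In particular, this holds for the graded dimensions found in \cite{PS1} and \cite{PS2}, with the charge variables set equal to $1$.
\end{cor}

\begin{ex}
For $A_1^{(1)}$ we have $\kappa=2k+3$ and $S(j\alpha_1)=1$. The right side of Corollary \ref{AG} becomes $(q;q)_\infty^{-1}\sum_j(-1)^jq^{(\kappa j^2+j)/2}$. By the triple product identity, this is the Andrews--Gordon product of modulus $2k+3$.
\end{ex}

\begin{ex}
For $D_4^{(3)}$ and $k=1$ we have $\kappa=9$. The sum side is
\[
\sum_{m,n\ge0}\frac{q^{m^2-3mn+3n^2}}{(q;q)_m(q^3;q^3)_n}=1+3q+3q^2+7q^3+\cdots .
\]
On the other side, $1/\Pi(q)=1+3q+9q^2+25q^3+\cdots$. Formula \eqref{Sprod} gives $S(-9\theta)=6$, and the theta series is $1-6q^2+O(q^4)$. The two sides agree to this order.
\end{ex}

\begin{ex}
For $A_2^{(1)}$ we have $Q^\tau=\ZZ\theta$ and $S(n\theta)=n+1$. Put $n_\mu=(\mu,\theta)+1$. Then for every highest weight,
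\[
\chi_{k\Lambda_0+\lambda}(q)=\frac1{(q;q)_\infty^3}\sum_\mu\dim V_\lambda[\mu]\sum_{j\in\ZZ}\big((2k+4)j+n_\mu\big)\,q^{(k+2)j^2+n_\mu j}.
\]
For the non-rectangular weight $\Lambda_1+\Lambda_2$ this gives $8+19q+\cdots$. Directly, the degree one subspace is the quotient of $\n\otimes\g$, of dimension $24$, by its intersection with $V_{2\theta}\subset\g\otimes\g$, of dimension $5$.
\end{ex}

\end{document}
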